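\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cang}{\tilde\angle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The 4-dimensional soul theorem by engulfing]
{An Engulfing Proof of the Soul Theorem for Topologically Regular
Alexandrov 4-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof that a topologically regular open Alexandrov
$4$-space of nonnegative curvature is an open disk bundle over its
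soul. The main step moves a convex set off its own boundary by
finitely many explicit homeomorphisms of small balls. This reduces the
theorem to a statement about arbitrarily small neighborhoods of the
soul, and settles every case with a point soul at once.
\end{abstract}
\maketitle

\section{Introduction}

Cheeger and Gromoll \cite{CG1972} proved that an open Riemannian
manifold of nonnegative curvature is a vector bundle over a compact
totally convex submanifold, its soul. For Alexandrov spaces only the
homotopy statement survives.

\begin{theorem}[\cite{Per1991}]\label{thm:soul}
An open Alexandrov space of nonnegative curvature deformation retracts
onto its soul, a compact totally convex subset without boundary.
\end{theorem}

An Alexandrov space is \emph{topologically regular} if each of its
spaces of directions is homeomorphic to a sphere. Noncollapsed limits
of manifolds with a lower curvature bound have this property, by
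Kapovitch \cite{Kap2002}. In dimension four it restores the bundle
structure, as stated by Yamaguchi \cite{Yam2002} and Ge \cite{Ge2011}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X^4$ be a topologically regular open Alexandrov space of
nonnegative curvature with soul $S$. Then $X^4$ is homeomorphic to an
open disk bundle over $S$. More precisely:
\begin{enumerate}[{\rm (1)}]
\item if $\dim S=0$, it is $\RR^4$;
\item if $\dim S=1$, it is an $\RR^3$-bundle over $\Sph^1$;
\item if $\dim S=2$, it is an $\RR^2$-bundle over
$S\cong\Sph^2,\RP^2,\TT^2$ or the Klein bottle $\KK^2$;
\item if $\dim S=3$, it is a line bundle over $S$, and $S$ is
homeomorphic to the quotient of a standard $\Sph^3$, $\TT^3$ or
$\Sph^2\times\Sph^1$ by a free isometric action.
\end{enumerate}
\end{theorem}

The Riemannian proof fails because the distance from $S$ can have
critical points on the boundary of the maximum set $\Omega(0)$ of the
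Busemann function. The earlier proofs therefore analyze the topology
around $\Omega(0)$ case by case. Ge's proof has seven cases. It uses
gradient flows, the generalized Margulis lemma, the $3$-dimensional
soul theorem of \cite{SY2000}, and arguments from \cite{CaoG2010}. For
souls of codimension two there is also the rigidity theory of Li
\cite{Li2015} and Li--Rong \cite{LR2023}, which is longer and yields
more.

We use none of these results, and we never determine the topology
around $\partial\Omega(0)$. We engulf this set, one small ball at a
time, with the map \eqref{eq:push}. As a result, \emph{any} vector
bundle neighborhood of $S$ is homeomorphic to $X$
(Proposition~\ref{prop:engulf}). After that, only the case
$\Omega(0)=S\cong\Sph^2$ or $\RP^2$ needs a new argument. Our tools
are Perelman's local structure theory, the splitting theorem, and the
standard topology listed in Section~\ref{sec:soul}. That list includes
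the Poincar\'e conjecture, on which the classification in (4) already
depends. No $4$-dimensional surgery is used.

\section{The soul and the basic tools}\label{sec:soul}

Throughout, $X$ is a topologically regular open Alexandrov space of
nonnegative curvature and dimension $n\le4$. See \cite{BGP1992} for
background. We write $d_A$ for the distance from $A$, $B(q,r)$ for a
closed ball, $\partial B(q,r)$ for the metric sphere, and $\cang$ for
Euclidean comparison angles. If $K$ is compact and convex, $\partial K$
is its boundary as an Alexandrov space, and
$\inte K=K\setminus\partial K$.

We recall the construction of the soul \cite{CG1972,Per1991}. Add a
constant to the Busemann function
$b=\lim_{t\to\infty}(d_{\partial B(p,t)}-t)$ so that $\max b=0$. It is
concave, proper and $1$-Lipschitz, and
\begin{equation}\label{eq:b}
b+T=d_{\{b=-T\}}\quad\text{on }\{b\ge-T\}.
\end{equation}
Put $C=\Omega(0)=\{b=0\}$. As long as $\Omega(i)$ has a boundary, the
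function $d_{\partial\Omega(i)}$ is concave on $\Omega(i)$, and
$\Omega(i+1)$ is its maximum set. For each of these concave functions,
a superlevel set below the maximum has the corresponding level set as
its boundary, and the maximum set has smaller dimension than the
domain. The last $\Omega(i)$ is the soul $S$. Its \emph{type} is
$(s,m)=(\dim S,\dim C)$.

A \emph{submersion} is a map that is locally equivalent to the
projection of a product. An \emph{MCS space} is a space that is
locally a cone over a compact MCS space of one dimension less, the
empty set being the one of dimension $-1$.

\begin{theorem}[Perelman \cite{Per1991}; see
\cite{Kap2007} and {\cite[\S5]{Fuj2023}}]\label{thm:per}
Let $Y$ be an Alexandrov space of nonnegative curvature, possibly with
boundary.
\begin{enumerate}[{\rm (1)}]
\item Given a compact subset of $Y$ and $\eps>0$, there is $\delta>0$
with the following property. Suppose that $x$ lies in that subset, and
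that compact sets $A_1,\dots,A_k$ and a point $w$ satisfy
\[
\cang A_ixA_j>\pi/2-\delta\quad(i\ne j),\qquad
\cang A_ixw>\pi/2+\eps .
\]
Then near $x$ the map $(d_{A_1},\dots,d_{A_k})$ is a submersion whose
fibers are MCS spaces of dimension $\dim Y-k$. We call it
\emph{regular} at $x$.
\item For $q\in Y$ and all small $r$, the function $d_q$ is regular on
$B(q,r)\setminus q$, and $B(q,r)$ is the cone over
$\partial B(q,r)\cong\Sigma_qY$.
\end{enumerate}
\end{theorem}

A proper submersion whose fibers are MCS spaces, for example manifolds
with boundary, is a fiber bundle \cite[6.14]{Sie1972}. By (2), $X$ is
a manifold. The fibers of regular maps on $X$ are also manifolds,
because they are MCS homology manifolds of dimension at most $3$.

If $x\notin C$ and $p\in C$, then $T^2>(T+b(x))^2+|xp|^2$ for large
$T$. By \eqref{eq:b}, the comparison angle at $x$ between $p$ and
$\{b=-T\}$ is then obtuse. This gives the following criterion.
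\begin{itemize}
\item[(R)] If $x\notin C$ and $p_0,\dots,p_k\in C$ satisfy
$\cang p_ixp_j>\pi/2$ for $i\ne j$, then $(d_{p_1},\dots,d_{p_k},b)$
is regular at $x$.
\end{itemize}
The case $k=0$ shows that
\begin{equation}\label{eq:end}
b\colon X\setminus C\to(-\infty,0)\quad\text{is a trivial bundle.}
\end{equation}

We use the following facts from topology.
\begin{enumerate}[{(T}1)]
\item A locally flat sphere of codimension one in $\RR^k$ or $\Sph^k$
bounds a ball \cite{Bro1962}.
\item A locally flat $j$-cell in a $k$-manifold lies in a chart
$\RR^k$ in which it is the unit disk of $\RR^j$ \cite{Lac1967},
\cite[\S3.4]{Rus1973}. In $\Sph^k$ one may take the chart to be the
complement of a point, by (T1).
\item Let $Q\times J\to P\times J$ be a level-preserving embedding,
with $J$ an interval, $Q$ a compact manifold and $P$ a closed
manifold. Suppose that $\dim P=2$ \cite[Theorem 1.1]{Yag2000}, or that
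$Q$ is closed and the embedding is locally flat in level-preserving
charts \cite[Corollary 1.4]{EK1971}. Then a level-preserving
homeomorphism of $P\times J$ carries the image onto a product
$Q_0\times J$.
\item The peripheral group $\ZZ^2$ of a nontrivial tame knot in
$\Sph^3$ injects into the knot group \cite{Pap1957}. A closed simply
connected $3$-manifold is a sphere \cite{MT2007}, so a compact
contractible one is a ball.
\end{enumerate}

\section{Reduction to a neighborhood of the soul}

In the two lemmas of this section, $K\subset X$ is a compact convex
set with $\partial K\ne\varnothing$ and $\dim K<n$.

\begin{lemma}\label{lem:link}
Let $q\in\partial K$, and let $r$ be small. Then
$\Lambda=K\cap\partial B(q,r)$ is a locally flat cell in the sphere
$M=\partial B(q,r)$, and $\Lambda\cap\partial K\subset\partial\Lambda$.
\end{lemma}

\begin{proof}
The space $\Lambda\cong\Sigma_qK$ is a point, an arc, or a positively
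curved surface with boundary. So it is a cell. Its interior points
have Euclidean neighborhoods in $K$, hence are not in $\partial K$.
Points, and arcs in surfaces, are locally flat. We may therefore
assume that $n=4$ and $\dim\Lambda\ge1$.

Fix $x\in\Lambda$, and let $Y$ be $X$ or $K$. We claim that
$(d_q,d_x)$ is regular in $Y$ at all points of $Y\cap M\setminus x$
near $x$. Let $y_i\to x$ be such points, and rescale by $1/|xy_i|$.
After passing to a subsequence, $(Y,x,y_i)$ converges to
$(T_xY,o,y)$, and the rescaled functions $d_q-r$ converge to the
differential $f$ of $d_q$. This function is concave and homogeneous.
It vanishes at $y$, and it is positive somewhere because $d_q$ is
regular at $x$. By concavity there are points $w$ arbitrarily close to
$2y$ with $f(w)>0$. Choose one with $\cang oyw>\pi/2$, and let
$w_i\to w$. Then $\cang qy_iw_i$ and $\cang xy_iw_i$ have limits
greater than $\pi/2$, while $\cang qy_ix\to\pi/2$. This proves the
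claim.

Thus $d_x$ presents punctured neighborhoods of $x$ in $M$ and in
$\Lambda$ as products $P\times(0,\rho]$ and $Q\times(0,\rho]$. Since
$M$ is a $3$-manifold, $P\cong\Sph^2$. Since $\Lambda$ is an arc or a
disk, $Q$ is one point, two points, an arc or a circle. By (T3), the
pair $(M,\Lambda)$ is near $x$ the cone over $(P,Q)$. That pair is
standard by the planar Schoenflies theorem.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:push}
For every neighborhood $W$ of $\partial K$ in $X$ there is a compact
set $K'\subset\inte K$ such that $K$ can be moved into any
neighborhood of $K'$ by a homeomorphism of $X$ supported in $W$.
\end{lemma}

\begin{proof}
Let $F=B(q,r)\subset W$ be a ball as in Lemma~\ref{lem:link}. By (T2)
and coning, identify $F$ with
$(\RR^{n-1}\times[0,\infty))\cup\{\infty\}$ so that $\Lambda$ is the
unit disk of a linear subspace of $\RR^{n-1}\times0$.

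Let $A\subset K$ be compact. Let $Z\subset\Lambda$ be the union of the
origin and the segments $[0,x]$ with $x\in A\cap\Lambda$. Put
$A'=(A\setminus\{d_q<r\})\cup Z$, a compact subset of $K$. Since
$Z\cap\partial\Lambda\subset A$, we have
\begin{equation}\label{eq:gain}
A'\cap\partial K=(A\cap\partial K)\setminus\{d_q<r\}.
\end{equation}
The homeomorphisms
\begin{equation}\label{eq:push}
h_k(x,t)=\Bigl(\frac{x}{1+kt},\ \frac tk\Bigr)
\end{equation}
of $F$ fix $\partial F$, so they extend to $X$ by the identity. The
compact set $A\cap F$ misses $\infty$. Suppose that
$(x_k,t_k)\to(x,t)$ in it. If $t>0$, then $h_k(x_k,t_k)\to0$. If
$t=0$, then $h_k(x_k,t_k)$ accumulates only on $[0,x]\subset Z$. Hence
$h_k(A)$ lies in any given neighborhood of $A'$ once $k$ is large.

Cover $\partial K$ by the interiors of finitely many such balls.
Starting with $A=K$, apply the operation $A\mapsto A'$ once for each
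ball. By \eqref{eq:gain} the resulting set $K'$ misses $\partial K$.
Given a neighborhood of $K'$, choose the maps \eqref{eq:push} in
reverse order and compose them.
\end{proof}

\begin{prop}\label{prop:engulf}
Suppose that an open neighborhood $E$ of $S$ is a vector bundle with
zero section $S$. Then $X\cong E$.
\end{prop}

\begin{proof}
Call a set \emph{engulfed} if it is moved into $E$ by a homeomorphism
of $X$ that is the identity near $S$. An engulfed set has an engulfed
neighborhood.

We first show that $C$ is engulfed. The nonempty superlevel sets of
the functions $d_{\partial\Omega(i)}|_{\Omega(i)}$, together with $S$,
form a nested family of compact convex sets that is closed under
intersections. If some member is not engulfed, then by compactness
there is a smallest such member $K$. Since $K\neq S$, its boundary is
nonempty and misses $S$. Apply Lemma~\ref{lem:push} with $\overline W$
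disjoint from $S$. The set $K'$ lies in a smaller member of the family,
so it is engulfed. Then $K$ is engulfed, a contradiction. By
\eqref{eq:end}, it follows that every compact set is engulfed.

The rest is the usual monotone union argument (compare
\cite{Bro1961}). Let $E_r$ be the closed disk bundle of radius $r$.
Any compact set $A$ can be moved into $E$ by a homeomorphism $g$ that
fixes $E_r$ pointwise. Indeed, assume $A\supset E_{2r}$, and let $h$
engulf $A$ and fix $E_\eps$. Take a radial homeomorphism $u$ supported
in $E_{2r}$ with $u(E_r)\subset E_\eps$, and put $g=u^{-1}hu$.

Now exhaust $X$ by concentric balls $A_i$, and let $\phi_1$ engulf
$A_1$. Put $\phi_{i+1}=g_i\phi_i$, where $g_i$ fixes
$E_i\cup\phi_i(A_i)$ and moves $\phi_i(A_{i+1})$ into $E$. For
$j\ge i$ we have $\phi_j=\phi_i$ on $A_i$ and $\phi_j^{-1}=\phi_i^{-1}$
on $E_i$. So $\lim\phi_i$ is a homeomorphism of $X$ onto $E$.
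\end{proof}

\section{Proof of the main theorem}

\subsection{Point souls and flat souls: $S=\mathrm{pt}$, $\Sph^1$,
$\TT^2$ or $\KK^2$}\label{sub:flat}

If $S$ is a point, Proposition~\ref{prop:engulf} applied to a
Euclidean neighborhood gives $X\cong\RR^n$, for every $n\le4$. From
now on $n=4$.

For the other three souls we pass to the universal cover, as in
\cite{Ge2011}. By Theorem~\ref{thm:soul}, the preimage $\tilde S$ of
$S$ in $\tilde X$ is convex and is the universal cover of $S$. The
splitting theorem \cite{GP1989} says that every line splits off as an
isometric factor. It gives $\tilde S=\RR^s$ and
$\tilde X=\tilde S\times Y$. The factor $Y$ is contractible. It is
topologically regular, because its spaces of directions have dimension
at most $2$ and their $s$-fold suspensions are spheres. Its soul is a
contractible closed manifold of dimension at most $2$, hence a point.
So $Y\cong\RR^{4-s}$. The nearest point projection
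$\tilde X\to\tilde S$ commutes with deck transformations, and descends
to an $\RR^{4-s}$-bundle $X\to S$.

\subsection{Souls of the types $(3,3)$ and $(2,3)$}\label{sub:codim1}

The first half of the following proof is the standard codimension one
argument; compare \cite{SY2000} and \cite[\S4.1]{Ge2011}.

\begin{lemma}\label{lem:line}
Let $Y\subset X$ be a compact convex set of dimension $3$ or $4$, with
nonempty boundary and topologically regular interior. Suppose that the
maximum set $K$ of $d_{\partial Y}|_Y$ has codimension one in $Y$.
Then $\inte K$ is topologically regular, and is the zero section of a
line bundle that is open in $\inte Y$.
\end{lemma}

\begin{proof}
For $x\in\inte K$, let $\Xi\subset\Sigma_xY$ be the set of directions
of shortest paths to $\partial Y$. By the first variation formula,
$d_\Xi\le\pi/2$, with equality on $\Sigma_xK$. The closed hypersurface
$\Sigma_xK$ separates the sphere $\Sigma_xY$. A shortest path to $\Xi$
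that starts off $\Sigma_xK$ stays off it, so every complementary
component meets $\Xi$. Points of $\Xi$ in different components are at
distance $\pi$. Antipodes are unique, so $\Xi$ consists of two points,
and $\Sigma_xY$ is a suspension with these poles. Its equator is a
sphere containing $\Sigma_xK$, hence equal to it.

Thus exactly two shortest paths $\gamma^\pm$ run from $x$ to
$\partial Y$. Choose $y^\pm$ on them with $\cang y^+xy^->\pi/2$. If
$x_i\to x$ in $K$, the two paths from $x_i$ cannot both converge to,
say, $\gamma^-$. Otherwise the direction from $x_i$ to $y^+$ would be
farther than $\pi/2$ from both poles. So these paths form a double
cover of $\inte K$. Geodesics do not branch, so
$(\gamma,t)\mapsto\gamma(t)$, for $0\le t<\max_Y d_{\partial Y}$,
induces a continuous injection of the associated line bundle into
$\inte Y$. It is open by invariance of domain.
\end{proof}

Let $m=3$. Taking $Y=\{b\ge-1\}$ gives a line bundle neighborhood
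$E'$ of $\inte C$ in $X$.

If $s=3$, then $S=C$, and $X\cong E'$ by
Proposition~\ref{prop:engulf}. The soul is a closed $3$-manifold with
an Alexandrov metric of nonnegative curvature. By
\cite[Theorem 1.3]{GG2015} it is a spherical or flat space form, or
one of $\Sph^2\times\Sph^1$, $\Sph^2\tilde\times\Sph^1$,
$\RP^2\times\Sph^1$, $\RP^3\#\RP^3$. These are the quotients in (4).

If $s=2$, then $S=\Omega(1)$. Taking $Y=C$ gives a line bundle
neighborhood $E''$ of $S$ in $\inte C$. Now
Proposition~\ref{prop:engulf} applies to
$E'|_{E''}\cong E''\oplus E'|_S$.

\subsection{Souls of the type $(2,2)$: $S=\Sph^2$ or $\RP^2$}

Here $S=C$. Call a ray $\gamma$ \emph{vertical} if $b(\gamma(t))=-t$.
By \eqref{eq:b}, every point of $S$ is the origin of a vertical ray.
We need only the following weak form of the flat strip theorem of
\cite{SY2000,Yam2002}.

\begin{lemma}\label{lem:ray}
Let $\lambda\colon[0,1]\to S$ be $\ell$-Lipschitz. Every vertical ray
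from $\lambda(0)$ belongs to a family $H(\tau,\cdot)$ of vertical rays
from $\lambda(\tau)$ that is $\ell$-Lipschitz in $\tau$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a vertical ray from $x$ with direction $\xi$. Let
$y\in S$ and $a=|xy|$. By subdivision and the Arzel\`a--Ascoli
theorem, it suffices to find a vertical ray $\gamma_1$ from $y$ with
$|\gamma(t)\gamma_1(t)|\le a$ for all $t$.

On the closed geodesic $\Sigma_xS$ of $\Sigma_xX$, the function
$u=\cos d_\xi$ satisfies $u\le0$ by first variation, and $u''+u\ge0$
by comparison. Hence $u=0$, and hinge comparison gives
$|y\gamma(t)|^2-t^2\le a^2$. The left side is concave and nonnegative
on $[0,\infty)$, so it is nondecreasing. Therefore equality holds.

By first variation, some shortest path from $y$ to $\gamma(T)$ meets
$\gamma$ at the same angle as in the Euclidean right triangle with
legs $a$ and $T$. Let $\gamma_1$ be a limit of these paths as
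$T\to\infty$. It is vertical, since $\sqrt{a^2+T^2}-T\to0$. Hinge
comparison at $\gamma(T)$ gives $|\gamma(t)\gamma_1(t)|\le a$ in the
limit.
\end{proof}

\begin{lemma}\label{lem:flat}
The surface $S$ is locally flat in $X$.
\end{lemma}

\begin{proof}
Fix $q\in S$, and let $U$ be the open ball about $q$ of small radius
$10r$. For $x\in S\cap U\setminus q$ there is $z\in S$ with
$\cang qxz$ close to $\pi$. Since $\Sigma_xS$ is a circle, there are
$a,w\in S$ such that $q,a,w$ make pairwise obtuse comparison angles
at $x$. So near $x$ the map $(d_q,d_a)$ is a projection
$\RR^2\times\RR^2\to\RR^2$, and its restriction to $S$ is a local
homeomorphism. Thus $S$ is locally a graph, which can be flattened
without changing $d_q$. By (T3), $(U,U\cap S)$ is the open cone over
$(\Sph^3,\Gamma)$ for a locally flat, hence tame, knot $\Gamma$. We
must show that $\Gamma$ is trivial.

Let $V\subset U\setminus q$ be the product of an open tubular
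neighborhood of $\Gamma$ with $(0,10r)$. By (T4), it suffices to find
a loop in $V\setminus S$ that is essential in $V$ and null-homotopic
in $U\setminus S$. Fix $p\in S$ with $|pq|=r$. Choose $\eps<r$ so that
$B(p,2\eps)$ lies in a simply connected subset of $V$.

By the coarea inequality, $S$ contains arbitrarily short circles about
$q$. So for every $j$ there is a loop $\lambda_j$ in $S\setminus q$,
based at $p$ and of length less than $3r$, that winds $j$ times around
$q$. Lemma~\ref{lem:ray} lifts these loops to families $H_j$ with a
common initial ray. The paths $\alpha_j=H_j(\cdot,\eps)$ are
$3r$-Lipschitz. They lie in $B(q,5r)\cap\{b=-\eps\}$, a compact subset
of the manifold $U\setminus S$. By Arzel\`a--Ascoli, there are
$i\ne j$ for which $\alpha_i$ and $\alpha_j$ are so close that
$\alpha_i\beta\alpha_j^{-1}$ is null-homotopic in $U\setminus S$,
where $\beta$ is a shortest path between their endpoints.

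Slide $\alpha_i$ and $\alpha_j$ down the rays to a very small positive
height, keeping their endpoints fixed. This homotopy avoids $S$ and
brings the loop into $V$. In $V$ the new loop is homotopic to
$\lambda_i\lambda_j^{-1}$, so it is essential.
\end{proof}

One could now finish by combining Proposition~\ref{prop:engulf} with
the normal bundle theorem of Freedman and Quinn \cite[\S9.3]{FQ1990}.
We avoid that theorem by building the bundle one cell at a time, in
the manner of block bundles \cite{RS1968}.

\smallskip
\emph{Step 1: cells.} If $S=\Sph^2$, take two points $q_1,q_2$ near
the middle of a fixed shortest path. If $S=\RP^2$, take many equally
spaced points $q_i$ on a shortest noncontractible loop. Write
$\sqrt3\,r$ for the spacing. Interior points of geodesics in $S$ have
tangent cone $\RR^2$, so $(r^{-1}S,q_i)\to\RR^2$ uniformly as
$r\to0$. In the plane, two unit circles with centers $\sqrt3$ apart
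meet in two points, from which the centers are seen at the angle
$2\pi/3$. Hence for small $r$ the sets $S\cap B(q_i,r)$ are disks,
only consecutive disks meet, and the following holds.
\begin{itemize}
\item[$(*)$] At any $x\in S$, the centers of the boundary circles
through $x$ and a suitable point $w\in S$ make pairwise comparison
angles of at least almost $2\pi/3$.
\end{itemize}
In particular the circles are transverse. Consecutive circles meet at
least twice, and at most once near each of the two planar intersection
points. Indeed, suppose that $x\ne x'$ are nearby intersection points
with $|wx'|\ge|wx|$. Then the direction from $x$ to $x'$ makes angles
of at least almost $\pi/2$ with the three directions in $(*)$. This is
impossible in a circle of length at most $2\pi$.

So the union of the disks is a disk if $S=\Sph^2$, and a M\"obius band
if $S=\RP^2$. In both cases its complement is a disk. The circles
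therefore cut $S$ into embedded closed cells. Each cell $\sigma$ is a
component of a subset of $S$ defined by imposing, for every $i$, one of
the conditions $d_{q_i}\le r$, $d_{q_i}=r$, $d_{q_i}\ge r$.

\smallskip
\emph{Step 2: blocks.} Let $N=\{b\ge-\eps\}$, with $\eps$ small. Let
$N_\sigma$ be the part of $N$ near $\sigma$ defined by the same
conditions as $\sigma$, and let $L_\sigma=N_\sigma\cap\{b=-\eps\}$.
These blocks cover $N$ and have the same incidences as the cells. By
$(*)$, at any point of $N$ the functions $d_{q_i}$ whose values are
near $r$ form a regular map. By (R), off $S$ we may adjoin $b$ to this
map. Hence $N_\sigma$ is a compact manifold of dimension
$\dim\sigma+2$ with locally flat boundary
$N_{\partial\sigma}\cup L_\sigma$, and $b$ gives
$N_\sigma\setminus S\cong L_\sigma\times[-\eps,0)$. So $N_\sigma$
deforms into arbitrarily small neighborhoods of the cell $\sigma$, and
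is therefore contractible.

Let $\sigma$ be a face. For $t$ in a small interval $[0,\eta]$, let
$N^t_\sigma$ be obtained by relaxing the inequalities on the $d_{q_i}$
by $t$. On the set of pairs $(x,t)$ with $x\in N^t_\sigma\setminus S$,
the map $(x,t)\mapsto(b(x),t)$ is a proper submersion onto
$[-\eps,0)\times[0,\eta]$, hence a trivial bundle. Put
$O=N_\sigma^\eta$, a neighborhood of $\sigma$. It follows that
$N_\sigma\setminus S\subset O\setminus S$ is a homotopy equivalence.
This remains true if we keep $O$ fixed and decrease $\eps$.

By Lemma~\ref{lem:flat}, we can apply (T2) to a slightly larger disk
in $S$. This gives an open set $W$ with $\sigma\subset W\subset O$ and
$(W,W\cap S)\cong(\RR^4,\RR^2)$. Decrease $\eps$ until
$N_\sigma\subset W$, for each of the finitely many faces. The homotopy
equivalence now factors through $W\setminus S\simeq\Sph^1$. Hence
\begin{equation}\label{eq:face}
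N_\sigma\subset W\cong\RR^4\quad\text{and}\quad
\pi_1(L_\sigma)\ \text{is cyclic}.
\end{equation}

\smallskip
\emph{Step 3: the bundle.} The block over a vertex is a compact
contractible surface, so it is a disk. The block over an edge $\sigma$
is a $3$-ball by (T4), with two disjoint vertex blocks in its
boundary. Thus
$(N_\sigma,N_{\partial\sigma})\cong(\sigma,\partial\sigma)\times D^2$.
This defines a disk bundle over the $1$-skeleton.

Let $\sigma$ be a face. Since $N_\sigma$ is contractible,
$\partial N_\sigma$ is a homology $3$-sphere. The disk bundle
$N_{\partial\sigma}$ inside it is orientable, so it is a solid torus,
with exterior $L_\sigma$. By \eqref{eq:face}, the group
$\pi_1(\partial N_\sigma)$ is cyclic, hence trivial. By (T4),
$\partial N_\sigma\cong\Sph^3$ and the solid torus is unknotted.
Trivialize $N_{\partial\sigma}\to\partial\sigma$ so that the longitude
bounds a disk in the solid torus $L_\sigma$. This trivialization
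extends to a homeomorphism
$\partial N_\sigma\to\partial(\sigma\times D^2)$. By \eqref{eq:face}
and (T1), $N_\sigma$ is a $4$-ball. Coning therefore extends the
homeomorphism to $N_\sigma\cong\sigma\times D^2$.

We have constructed a map $N\to S$ that is a trivial disk bundle over
every closed cell. So it is a disk bundle. By \eqref{eq:end}, $X$ is
homeomorphic to its interior $\{b>-\eps\}$.

\smallskip
Since $s\le m\le3$, the three subsections cover every soul, and
Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{CaoG2010}

\bibitem[BGP1992]{BGP1992} Yu. Burago, M. Gromov and G. Perelman,
\emph{A. D. Aleksandrov spaces with curvatures bounded below}, Russian
Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem[Bro1961]{Bro1961} M. Brown, \emph{The monotone union of open
$n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12}
(1961), 812--814.

\bibitem[Bro1962]{Bro1962} M. Brown, \emph{Locally flat imbeddings of
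topological manifolds}, Ann. of Math. \textbf{75} (1962), 331--341.

\bibitem[CaoG2010]{CaoG2010} J. Cao and J. Ge, \emph{A simple proof of
Perelman's collapsing theorem for $3$-manifolds}, arXiv:1003.2215.

\bibitem[CG1972]{CG1972} J. Cheeger and D. Gromoll, \emph{On the
structure of complete manifolds of nonnegative curvature}, Ann. of
Math. \textbf{96} (1972), 413--443.

\bibitem[EK1971]{EK1971} R. D. Edwards and R. C. Kirby,
\emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93}
(1971), 63--88.

\bibitem[FQ1990]{FQ1990} M. Freedman and F. Quinn, \emph{Topology of
$4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem[Fuj2023]{Fuj2023} T. Fujioka, \emph{A fibration theorem for
collapsing sequences of Alexandrov spaces}, J. Topol. Anal.
\textbf{15} (2023); arXiv:1905.05484.

\bibitem[GG2015]{GG2015} F. Galaz-Garc\'ia and L. Guijarro, \emph{On
three-dimensional Alexandrov spaces}, Int. Math. Res. Not. (2015);
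arXiv:1307.3929.

\bibitem[Ge2011]{Ge2011} J. Ge, \emph{Soul theorem for $4$-dimensional
topologically regular open nonnegatively curved Alexandrov spaces},
Proc. Amer. Math. Soc. \textbf{139} (2011), 4435--4443.

\bibitem[GP1989]{GP1989} K. Grove and P. Petersen, \emph{On the excess
of metric spaces and manifolds}, preprint. The splitting theorem goes
back to A. D. Milka; a proof is in D. Burago, Yu. Burago and
S. Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001,
\S10.5.

\bibitem[Kap2002]{Kap2002} V. Kapovitch, \emph{Regularity of limits of
noncollapsing sequences of manifolds}, Geom. Funct. Anal. \textbf{12}
(2002), 121--137.

\bibitem[Kap2007]{Kap2007} V. Kapovitch, \emph{Perelman's stability
theorem}, Surveys in Differential Geometry XI (2007), 103--136.

\bibitem[Lac1967]{Lac1967} R. C. Lacher, \emph{Locally flat strings
and half-strings}, Proc. Amer. Math. Soc. \textbf{18} (1967), 299--304.

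\bibitem[Li2015]{Li2015} X. Li, \emph{Nonnegatively curved Alexandrov
spaces with souls of codimension two}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 3901--3928.

\bibitem[LR2023]{LR2023} X. Li and X. Rong, \emph{Open Alexandrov
spaces of nonnegative curvature}, arXiv:2311.15174.

\bibitem[MT2007]{MT2007} J. Morgan and G. Tian, \emph{Ricci flow and
the Poincar\'e conjecture}, Amer. Math. Soc., 2007.

\bibitem[Pap1957]{Pap1957} C. D. Papakyriakopoulos, \emph{On Dehn's
lemma and the asphericity of knots}, Ann. of Math. \textbf{66} (1957),
1--26.

\bibitem[Per1991]{Per1991} G. Perelman, \emph{Alexandrov's spaces with
curvatures bounded from below II}, preprint, 1991.

\bibitem[RS1968]{RS1968} C. P. Rourke and B. J. Sanderson, \emph{Block
bundles I}, Ann. of Math. \textbf{87} (1968), 1--28.

\bibitem[Rus1973]{Rus1973} T. B. Rushing, \emph{Topological
embeddings}, Academic Press, 1973.

\bibitem[SY2000]{SY2000} T. Shioya and T. Yamaguchi, \emph{Collapsing
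three-manifolds under a lower curvature bound}, J. Differential Geom.
\textbf{56} (2000), 1--66.

\bibitem[Sie1972]{Sie1972} L. C. Siebenmann, \emph{Deformation of
homeomorphisms on stratified sets}, Comment. Math. Helv. \textbf{47}
(1972), 123--163.

\bibitem[Yag2000]{Yag2000} T. Yagasaki, \emph{Spaces of embeddings of
compact polyhedra into $2$-manifolds}, Topology Appl. \textbf{108}
(2000), 107--122.

\bibitem[Yam2002]{Yam2002} T. Yamaguchi, \emph{Collapsing
$4$-manifolds under a lower curvature bound}, preprint, 2002;
arXiv:1205.0323.

\end{thebibliography}
\end{document}
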